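\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\av}[1]{\widehat{#1}}
\newcommand{\fr}[1]{\widetilde{#1}}

\title{Every precoloring of a distance-$4$ matching extends to a $(\Delta+1)$-edge-coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In precoloring extension, some edges of a graph are colored in advance and the task is to complete them into a proper edge coloring. Albertson and Moore conjectured in 2001 that the $\Delta+1$ colors of Vizing's theorem are still enough when the precolored edges are pairwise at distance at least $3$. Gir\~ao and Kang proved this for distance $9$. We lower $9$ to $4$, and we prove the conjecture itself when no precolored edge lies in a triangle. We also show that distance $2$ suffices for $\Delta$-edge-colorable graphs, and for all graphs if one more color is allowed.
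\end{abstract}

\section{Introduction}

A \emph{$k$-edge-coloring} of a graph $G$ gives to each edge a color from $[k]=\{1,\ldots,k\}$, in such a way that edges with a common endpoint get different colors. The least $k$ for which one exists is the chromatic index $\chi'(G)$. Graphs are finite and simple unless they are called multigraphs. We write $\Delta$ for the maximum degree and $\mu$ for the maximum multiplicity of an edge. The chromatic index is at least $\Delta$, and is never much larger.

\begin{theorem}[Vizing~\cite{vizing64}]
\label{thm:vizing}
Every multigraph satisfies $\chi'\leqslant\Delta+\mu$. In particular, every graph satisfies $\chi'\leqslant\Delta+1$.
\end{theorem}

This paper asks what remains of this theorem when the edges of a matching $M$ come with prescribed colors. We want to keep these colors and to use the same palette as before, assuming only that the edges of $M$ are not too close to each other. The \emph{distance} between two edges is the length of a shortest path from an endpoint of the first to an endpoint of the second. (This is one less than their distance in the line graph.) A \emph{distance-$t$ matching} is a set of edges that are pairwise at distance at least $t$. Thus distance-$2$ matchings are the induced matchings.

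Albertson and Moore proposed that a small constant distance is enough, whatever the value of~$\Delta$.

\begin{conjecture}[Albertson and Moore~\cite{AM}, see also~\cite{CCZZ}]
\label{conj:AM}
In every graph, each precoloring of a distance-$3$ matching with colors from $[\Delta+1]$ extends to a $(\Delta+1)$-edge-coloring.
\end{conjecture}

Edwards, Gir\~ao, van den Heuvel, Kang, Puleo and Sereni later strengthened this in two directions.

\begin{conjecture}[\cite{EGHKPS}]
\label{conj:E}
In every multigraph, each precoloring of a distance-$2$ matching with colors from $[\Delta+\mu]$ extends to a $(\Delta+\mu)$-edge-coloring.
\end{conjecture}

The difficulty is that the proof of Theorem~\ref{thm:vizing} exchanges two colors along a path, and this path may run into a precolored edge arbitrarily far away. Figure~\ref{fig:known} lists the earlier results closest to ours. For simple graphs, the smallest distance previously known to suffice is, to our knowledge, the value $9$ of Gir\~ao and Kang~\cite{GK}.

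\begin{figure}[!h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Setting & Sufficient distance & Reference\\
\hline
All multigraphs & $9$ & \cite{GK}\\
No cycle of length $5$ & $5$ & \cite{GK}\\
Multigraphs with $\mu\geqslant 2$ & $3$ & \cite{CCZZ}\\
\hline
Bipartite or subcubic multigraphs & $2$ & \cite{EGHKPS}\\
Planar graphs with large $\Delta$ & $2$ & \cite{EGHKPS}\\
\hline
All precolored edges have the same color & $1$ & \cite{BF}\\
\hline
\end{tabular}
\caption{Extending a precolored matching with $\Delta+\mu$ colors}
\label{fig:known}
\end{figure}

Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $G$ be a graph of maximum degree $\Delta$, and let $M$ be a distance-$3$ matching of $G$ precolored from $[\Delta+1]$. Assume that each edge of $M$ that lies in a triangle is at distance at least $4$ from all the edges of $M$ with a different color. Then the precoloring extends to a $(\Delta+1)$-edge-coloring of $G$.
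\end{theorem}

The assumption is empty when there are no triangles.

\begin{corollary}
Conjecture~\ref{conj:AM} holds for triangle-free graphs.
\end{corollary}

The assumption also holds for every distance-$4$ matching. Cao, Chen, Zhang and Zhou~\cite{CCZZ} proved the conclusion of Conjecture~\ref{conj:E} for distance-$3$ matchings when $\mu\geqslant 2$, so $9$ can now be replaced by $4$ in all cases.

\begin{corollary}
In every multigraph, each precoloring of a distance-$4$ matching with colors from $[\Delta+\mu]$ extends to a $(\Delta+\mu)$-edge-coloring.
\end{corollary}

A second, shorter argument reaches distance $2$ as soon as one color can be spared.

\begin{theorem}
\label{thm:induced}
Let $M$ be a distance-$2$ matching of a graph $G$, and let $k\geqslant\chi'(G\setminus M)$. Each precoloring of $M$ with colors from $[k+1]$ extends to a $(k+1)$-edge-coloring of $G$.
\end{theorem}

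Hence both conjectures hold for every graph with $\chi'=\Delta$, which includes all planar graphs with $\Delta\geqslant 7$~\cite{SZ,vizing65,zhang}. Moreover, $\Delta+2$ colors suffice at distance $2$ in every graph.

We do not settle either conjecture in full. Conjecture~\ref{conj:AM} remains open when $\chi'(G\setminus M)=\Delta+1$ and some precolored edge in a triangle is at distance exactly $3$ from a precolored edge of another color.

\subsection*{Organization of the paper}

We phrase our fan arguments in terms of the \emph{color shifting graph}, which Bonamy, Pierron and Sopena~\cite{BPS} developed from an idea of Bonamy~\cite{bonamy} in order to totally color planar graphs from lists. It records which elements of a clique can take over the color of another one. Recolorings are then found by counting in-degrees in a set that is closed under taking in-neighbors. We apply it to the edges around one vertex, where it is closely related to the fans of Vizing~\cite{vizing64,vizing65}.

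Like Gir\~ao and Kang~\cite{GK}, we control long two-colored paths by an extremal choice of a partial coloring. The new ingredient is the quantity that we maximize: the number of neighbors of precolored edges at which the prescribed color is missing. We call these vertices \emph{guards}, and we leave out of the color shifting graph every arc that would destroy one.

Section~\ref{sec:overview} restates the problem in terms of forbidden colors and lists four configurations. Section~\ref{sec:tech} describes two recoloring operations. Section~\ref{sec:reduction} uses them to exclude the configurations, which proves Theorem~\ref{thm:main}. Theorem~\ref{thm:induced} is proved in Section~\ref{sec:induced}. The only external result used in the proofs of these two theorems is Theorem~\ref{thm:vizing}.

\section{Proof overview}
\label{sec:overview}

A color is \emph{missing} at a vertex if no incident edge has this color. Prescribing the color of an edge amounts to deleting the edge and requiring the color to be missing at both endpoints. We prove the following statement about missing colors.

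\begin{proposition}
\label{prop:main}
Let $H$ be a graph of maximum degree at most $\Delta$, let $I$ be an independent set of $H$, and let $f:I\to[\Delta+1]$. Assume that every vertex $y$ with at least two neighbors in $I$ satisfies the following.
\begin{itemize}
\item[(a)] The neighbors of $y$ in $I$ have degree less than $\Delta$, and they all have the same image $g$ under $f$.
\item[(b)] At most one neighbor of $y$ is adjacent to a vertex $x\in I$ with $f(x)\neq g$.
\end{itemize}
Then $H$ has a $(\Delta+1)$-edge-coloring in which $f(x)$ is missing at $x$ for every $x\in I$.
\end{proposition}

In particular, in Vizing's theorem for graphs one may prescribe a missing color at each vertex of any set whose vertices are pairwise at distance at least $3$.

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:main}]
Let $H=G\setminus M$, let $I$ be the set of endpoints of the edges of $M$, and let $f(x)$ be the color of the edge of $M$ at $x$. The set $I$ is independent in $H$, and its vertices have degree less than $\Delta$ in $H$.

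Suppose that $y$ has two neighbors in $I$. Since $M$ is a distance-$3$ matching, they are the endpoints of a single edge $e\in M$. This gives~(a), and shows that $e$ lies in a triangle. If a neighbor of $y$ were adjacent to an endpoint of an edge of $M$ with another color, that edge would be at distance at most $3$ from $e$. This is excluded, so~(b) holds. The coloring given by Proposition~\ref{prop:main}, together with the precoloring, is a $(\Delta+1)$-edge-coloring of $G$.
\end{proof}

The hypotheses of Proposition~\ref{prop:main} are preserved when an edge is deleted. Until the end of Section~\ref{sec:reduction}, we fix $\Delta$ and a counterexample $(H,I,f)$ with as few edges as possible.

\subsection{Notation}

The vertices of $I$ are \emph{marked}. If a vertex $y$ has a marked neighbor $x$, its \emph{home color} is $h(y)=f(x)$. By~(a), this does not depend on the choice of $x$. The other vertices, including the marked ones, have no home color. A vertex with at least two marked neighbors is \emph{shared}.

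A partial $(\Delta+1)$-edge-coloring of $H$ is \emph{valid} if $f(x)$ is missing at $x$ for every marked vertex $x$. A \emph{near-coloring} is a valid coloring of all the edges but one. By minimality, every edge of $H$ is the uncolored edge of some near-coloring. Given a near-coloring, we use the following terms.
\begin{itemize}
\item A color is \emph{available} at $v$ if it is missing at $v$ and, when $v$ is marked, differs from $f(v)$. The set of these colors is $\av{v}$.
\item A color is \emph{free} at $v$ if it is available at $v$ and is not the home color of $v$. The set of these colors is $\fr{v}$.
\item A \emph{guard} is a vertex that has a home color, and at which this color is available.
\end{itemize}

\begin{remark}
\label{rem:basic}
Consider a near-coloring with uncolored edge $uv$.
\begin{enumerate}
\item We have $\av{u}\cap\av{v}=\varnothing$, since otherwise we could color $uv$.
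\item Both $u$ and $v$ have a free color. Indeed, at least two colors are missing at each of them, and at most one missing color fails to be free.
\item A vertex with no free color is either a guard or a marked vertex of degree $\Delta$.
\end{enumerate}
\end{remark}

By Theorem~\ref{thm:vizing}, some edge of $H$ has a marked endpoint. Let $t$ be the largest number of guards in a near-coloring whose uncolored edge has a marked endpoint. A near-coloring is \emph{good} if it has at least $t$ guards, wherever its uncolored edge lies.

Let $\alpha,\beta$ be distinct colors, at least one of which is missing at $v$. The \emph{$(\alpha,\beta)$-chain from $v$} is the component of $v$ in the spanning subgraph formed by the edges colored $\alpha$ or $\beta$. It is a path, possibly of length $0$, and $v$ is one of its ends.

Finally, let $\gamma$ be a near-coloring with uncolored edge $uv$. The \emph{color shifting graph at $u$} is the digraph whose vertices are the neighbors of $u$, with an arc $w'\to w$ whenever $\gamma(uw')\in\fr{w}$. It has no loop, and no arc leaves $v$. The \emph{fan at $u$} is the set of vertices from which $v$ can be reached by a directed path, including $v$ itself. It contains all the in-neighbors of its elements.

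\subsection{Configurations}

The configurations below are features of a near-coloring. We denote its uncolored edge by $uv$, and either endpoint may play the role of $u$.
\begin{itemize}
\item $C_1$ is a pair of colors $\alpha\in\fr{u}$ and $\beta\in\fr{v}$ such that the $(\alpha,\beta)$-chain from $v$ does not end at $u$.
\item $C_2$ is a pair of distinct vertices of the fan at $u$ with a common free color.
\item $C_3$ is the situation where $u$ is a shared guard and $v$ is marked.
\item $C_4$ is the situation where $u$ is marked.
\end{itemize}
A configuration is \emph{reducible} if no good near-coloring contains it. We will show that all four are reducible. By the definition of $t$, some good near-coloring contains $C_4$, and this contradiction proves Proposition~\ref{prop:main}.

\section{Reduction techniques}
\label{sec:tech}

We move the uncolored edge in two ways: along a chain, or around one of its endpoints. In both cases we keep track of the guards.

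\subsection{Sliding along a chain}

Let $uv$ be the uncolored edge, let $\alpha\in\av{u}$ and $\beta\in\av{v}$, and let $v_0\cdots v_k$ be the $(\alpha,\beta)$-chain from $v=v_0$. To \emph{slide} along this chain is to uncolor $v_{k-1}v_k$, exchange $\alpha$ and $\beta$ on the other edges of the chain, and color $uv$ with $\alpha$; see Figure~\ref{fig:slide}.

\begin{figure}[!h]
\centering
\begin{tikzpicture}[v/.style={draw,circle,minimum size=18pt,inner sep=1pt},m/.style={draw,rectangle,minimum size=18pt,inner sep=1pt}]
\node[v] (u) at (0,0) {$u$};
\node[v] (a) at (2,0) {$v_0$};
\node[v] (b) at (4,0) {$v_1$};
\node[v] (c) at (6,0) {$v_2$};
\node[m] (d) at (8,0) {$v_3$};
\draw[dashed] (u) -- (a);
\draw (a) -- (b) node[midway,above] {$\alpha$};
\draw (b) -- (c) node[midway,above] {$\beta$};
\draw (c) -- (d) node[midway,above] {$\alpha$};
\node[v] (uu) at (0,-1.3) {$u$};
\node[v] (aa) at (2,-1.3) {$v_0$};
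\node[v] (bb) at (4,-1.3) {$v_1$};
\node[v,very thick] (cc) at (6,-1.3) {$v_2$};
\node[m] (dd) at (8,-1.3) {$v_3$};
\draw (uu) -- (aa) node[midway,above] {$\alpha$};
\draw (aa) -- (bb) node[midway,above] {$\beta$};
\draw (bb) -- (cc) node[midway,above] {$\alpha$};
\draw[dashed] (cc) -- (dd);
\end{tikzpicture}
\caption{Before and after sliding. Here $v_3$ is marked with $f(v_3)=\beta$, and $v_2$ becomes a guard.}
\label{fig:slide}
\end{figure}

\begin{lemma}
\label{lem:slide}
With this notation, assume that $v_k\neq u$, and that $\alpha\neq f(v)$ if $v$ is marked. Then $k\geqslant 1$, the vertex $v_k$ is marked, and $f(v_k)\in\{\alpha,\beta\}$. If $k=1$, then $h(v)=\beta$. If $k\geqslant 2$, then sliding gives a near-coloring with the following properties.
\begin{enumerate}
\item Both $\alpha$ and $\beta$ are missing at $v_k$.
\item The vertex $v_{k-1}$ is a guard, and it was not one before.
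\item Every former guard is still a guard, except $u$ if $h(u)=\alpha$ and $v$ if $h(v)=\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Remark~\ref{rem:basic}, we have $\alpha\notin\av{v}$. By our assumption on $f(v)$, this means that $\alpha$ appears at $v$, so $k\geqslant 1$. The vertex $u$ misses $\alpha$ and is not an end of the chain, so it does not lie on the chain.

Exchange $\alpha$ and $\beta$ on the whole chain and color $uv$ with $\alpha$. This is a proper coloring of all the edges of $H$, so it cannot be valid. The only vertices that see a new color are $u$, $v$ and $v_k$, and the new colors at $u$ and $v$ were available. Hence $v_k$ is marked, and $f(v_k)$ is the color of $\{\alpha,\beta\}$ that $v_{k-1}v_k$ did not originally have. Note that $h(v_{k-1})=f(v_k)$. When $k=1$, this color is $\beta$.

Assume now that $k\geqslant 2$. Sliding gives the coloring above with $v_{k-1}v_k$ uncolored. This is a near-coloring, and it satisfies the first property. The edge $v_{k-2}v_{k-1}$ originally had color $h(v_{k-1})$, and it now has the other color of $\{\alpha,\beta\}$. This gives the second property. The only vertices that lose an available color are $u$, which loses $\alpha$, and $v$, which loses $\beta$. This gives the third one.
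\end{proof}

\subsection{Recoloring approach}

The next two lemmas resemble the recoloring lemma and the in-degree formula of~\cite{BPS}. Let $\gamma$ be a near-coloring with uncolored edge $uv$, and let $p_r\to\cdots\to p_0=v$ be a directed path in the color shifting graph at $u$. To \emph{shift} along this path is to give the color $\gamma(up_i)$ to $up_{i-1}$ for $1\leqslant i\leqslant r$, and to leave $up_r$ uncolored. When $r=0$, nothing changes.

\begin{lemma}
\label{lem:shift}
Shifting gives a near-coloring with uncolored edge $up_r$. The set $\av{u}$ is unchanged, the vertex $p_r$ loses no available color, and every guard remains a guard. In particular, if $\gamma$ is good, then so is the new near-coloring.
\end{lemma}

\begin{proof}
The same colors appear at $u$ as before, each of them once. For $1\leqslant i\leqslant r$, the only new color at $p_{i-1}$ is $\gamma(up_i)$, which was free at $p_{i-1}$. No other vertex sees a new color. So the new coloring is proper and valid, and no vertex newly sees its home color.
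\end{proof}

\begin{lemma}
\label{lem:degree}
Let $w$ be in the fan at $u$. Every color of $\fr{w}$ appears on an edge at $u$. Consequently, the in-degree of $w$ in the color shifting graph is $d^-(w)=|\fr{w}|$.
\end{lemma}

\begin{proof}
Suppose that some $\beta\in\fr{w}$ is missing at $u$. If $u$ is marked, then $f(u)=h(w)\neq\beta$. So in any case $\beta\in\av{u}$. Shift along a path from $w$ to $v$. By Lemma~\ref{lem:shift}, the color $\beta$ is now available at both ends of the uncolored edge $uw$, which contradicts Remark~\ref{rem:basic}. Thus each color of $\fr{w}$ appears on exactly one edge at $u$, and accounts for exactly one in-neighbor of $w$.
\end{proof}

\section{The configurations are reducible}
\label{sec:reduction}

We treat $C_1$ to $C_4$ in order, each reduction relying on the previous ones.

\subsection{Configuration $C_1$}

\begin{lemma}
\label{lem:C1}
No good near-coloring contains $C_1$.
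\end{lemma}

\begin{proof}
Take a good near-coloring with uncolored edge $uv$. Let $\alpha\in\fr{u}$ and $\beta\in\fr{v}$, and suppose that the $(\alpha,\beta)$-chain $v_0\cdots v_k$ from $v$ does not end at $u$. If $v$ is marked, then $f(v)=h(u)\neq\alpha$, so Lemma~\ref{lem:slide} applies. Since $\beta$ is not the home color of $v$, we have $k\geqslant 2$.

Sliding creates a guard. It destroys none, because $\alpha$ is free at $u$ and $\beta$ is free at $v$. We obtain a near-coloring with at least $t+1$ guards whose uncolored edge has the marked endpoint $v_k$. This contradicts the definition of $t$.
\end{proof}

\subsection{Configuration $C_2$}

Once Lemma~\ref{lem:C1} is known, $C_2$ is reduced by Vizing's classical fan argument.

\begin{lemma}
\label{lem:C2}
No good near-coloring contains $C_2$.
\end{lemma}

\begin{proof}
Take a good near-coloring $\gamma$ with uncolored edge $uv$. List the fan at $u$ as $w_0=v,w_1,\ldots$ by non-decreasing directed distance to $v$. For each $i$, let $Q_i$ be a shortest directed path from $w_i$ to $v$. Apart from $w_i$, its vertices have indices smaller than $i$.

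Suppose that $\beta\in\fr{w_i}\cap\fr{w_j}$ with $i<j$, and choose $j$ as small as possible. By Lemma~\ref{lem:degree}, some edge $uw'$ has color $\beta$. Note that $w'\notin\{v,w_i,w_j\}$. By the choice of $j$, the only out-neighbor of $w'$ among $w_0,\ldots,w_{j-1}$ is $w_i$. Pick $\alpha\in\fr{u}$, and let $P$ be the $(\alpha,\beta)$-chain from $u$ in $\gamma$. Its first edge is $uw'$.

The path $Q_i$ avoids $w'$, since the successor of $w'$ on it would have to be its first vertex $w_i$. Shifting along $Q_i$ therefore leaves the color classes of $\alpha$ and $\beta$ unchanged. It gives a good near-coloring with uncolored edge $uw_i$, in which $\alpha$ is free at $u$ and $\beta$ is free at $w_i$. By Lemma~\ref{lem:C1}, the path $P$ ends at $w_i$.

Now start again from $\gamma$ and shift along $Q_j$. By Lemma~\ref{lem:C1} again, the $(\alpha,\beta)$-chain from $u$ in the resulting near-coloring must end at $w_j$. There are two cases.
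\begin{itemize}
\item If $Q_j$ avoids $w'$, then this chain is $P$, and it ends at $w_i$.
\item Otherwise, $Q_j$ uses the arc $w'\to w_i$. The only change to the two color classes is that $\beta$ moves from $uw'$ to $uw_i$. The chain from $u$ then goes to $w_i$, follows $P$ backwards, and ends at $w'$.
\end{itemize}
Neither of these ends is $w_j$, a contradiction.
\end{proof}

We can now count the arcs inside a fan.

\begin{corollary}
\label{cor:count}
In a good near-coloring with uncolored edge $uv$, the fan at $u$ contains at least $|\fr{v}|$ vertices with no free color. None of them is $v$.
\end{corollary}

\begin{proof}
Let $F$ be the fan, and let $m$ be the number of its vertices with no free color. The vertex $v$ is not one of them by Remark~\ref{rem:basic}. By Lemma~\ref{lem:C2}, each vertex has at most one out-neighbor in $F$, and $v$ has none. Since $F$ is closed under taking in-neighbors, Lemma~\ref{lem:degree} gives
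\[
|F|-1\;\geqslant\;\sum_{w\in F}d^-(w)\;=\;\sum_{w\in F}|\fr{w}|\;\geqslant\;|\fr{v}|+(|F|-1-m).
\]
Hence $m\geqslant|\fr{v}|$.
\end{proof}

\subsection{Configuration $C_3$}

This is the only place where we use hypothesis~(b) and the degree bound in~(a). The argument is in the spirit of Berge and Fournier~\cite{BF}: we bring the uncolored edge between two vertices that both miss the prescribed color.

\begin{lemma}
\label{lem:C3}
No good near-coloring contains $C_3$.
\end{lemma}

\begin{proof}
Take a good near-coloring with uncolored edge $uv$, where $u$ is a shared guard and $v$ is marked. By~(a), at most $\Delta-2$ edges at $v$ are colored. So at least three colors are missing at $v$, and $|\fr{v}|\geqslant 2$.

By Corollary~\ref{cor:count}, the fan at $u$ contains two vertices with no free color. The marked neighbors of $u$ have degree less than $\Delta$, so these two vertices are guards by Remark~\ref{rem:basic}. By~(b), one of them, say $w$, satisfies $h(w)=h(u)$. Shift along a path from $w$ to $v$. The color $h(u)$ is then available at both ends of the uncolored edge $uw$, which contradicts Remark~\ref{rem:basic}.
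\end{proof}

\subsection{Configuration $C_4$}

We move the uncolored edge from one marked vertex to another, trading one guard for another at each step. All the slides use the same two colors, and this prevents us from visiting a marked vertex twice.

\begin{lemma}
\label{lem:C4}
No good near-coloring contains $C_4$.
\end{lemma}

\begin{proof}
Let $\gamma_0$ be a good near-coloring whose uncolored edge $x_0z_0$ has a marked endpoint $x_0$. Choose $\alpha\in\av{x_0}$ and set $\beta=f(x_0)$. In this proof, a \emph{chain} is always an $(\alpha,\beta)$-chain. We construct good near-colorings $\gamma_1,\gamma_2,\ldots$ such that, for every $i\geqslant 0$, the uncolored edge of $\gamma_i$ is an edge $x_iz_i$ and the following holds.
\begin{enumerate}
\item[(i)] The vertices $x_0,\ldots,x_i$ are marked and pairwise distinct.
\item[(ii)] We have $f(x_i)\in\{\alpha,\beta\}$, and both $\alpha$ and $\beta$ are missing at $x_i$ in $\gamma_i$.
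\item[(iii)] For every $j<i$, the chain from $x_j$ in $\gamma_i$ ends at $z_{j+1}$.
\end{enumerate}
These properties hold for $i=0$. Since $I$ is finite, it suffices to construct $\gamma_{i+1}$ from $\gamma_i$ to reach a contradiction.

We first shift. By Corollary~\ref{cor:count}, the fan at $x_i$ contains a vertex $y\neq z_i$ with no free color. As $I$ is independent, $y$ is not marked, so it is a guard. Shift along a path from $y$ to $z_i$, and call the result $\gamma'$. It is a good near-coloring with uncolored edge $x_iy$, in which $y$ is still a guard. By~(ii), the color classes of $\alpha$ and $\beta$ are the same in $\gamma'$ as in $\gamma_i$.

By Lemma~\ref{lem:C3}, the vertex $y$ is not shared, so $x_i$ is its only marked neighbor. For $j<i$, the vertex $z_j$ is adjacent to the marked vertex $x_j\neq x_i$. Therefore
\begin{equation}
\label{eq:new}
y\notin\{z_0,\ldots,z_i\}.
\end{equation}

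We now slide. In $\gamma'$, the color $f(x_i)=h(y)$ is available at $y$, and the other color of $\{\alpha,\beta\}$ is available at $x_i$. Let $P$ be the chain from $y$. It does not contain $x_i$, which misses both colors. By Lemma~\ref{lem:slide}, it has at least one edge, and it ends at a marked vertex $x_{i+1}\neq x_i$ with $f(x_{i+1})\in\{\alpha,\beta\}$. Since $y$ is not shared, $P$ has at least two edges. Let $z_{i+1}x_{i+1}$ be its last edge, and let $\gamma_{i+1}$ be obtained from $\gamma'$ by sliding along $P$.

By Lemma~\ref{lem:slide}, the vertex $z_{i+1}$ becomes a guard and only the guard $y$ is lost, so $\gamma_{i+1}$ is good. The same lemma gives~(ii).

Let $j<i$. In $\gamma'$, the chain from $x_j$ has ends $x_j$ and $z_{j+1}$. Neither of them is $y$, by~\eqref{eq:new} and because $y$ is not marked. So this chain differs from $P$, and is thus disjoint from it. In particular $x_{i+1}\neq x_j$, which gives~(i). The chain from $x_j$ also avoids $x_i$, so the slide does not affect it. Finally, the chain from $x_i$ in $\gamma_{i+1}$ starts with $x_iy$, follows $P$, and stops at $z_{i+1}$. This gives~(iii).
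\end{proof}

This completes the proof of Proposition~\ref{prop:main}, and hence of Theorem~\ref{thm:main}.

\section{Induced matchings}
\label{sec:induced}

If $M$ is a distance-$2$ matching of $G$, its endpoints form an independent set of $G\setminus M$. Theorem~\ref{thm:induced} therefore follows from the next statement, applied to $H=G\setminus M$. Here $H$ is no longer the counterexample of the previous sections.

\begin{proposition}
\label{prop:induced}
Let $H$ be a graph, let $k\geqslant\chi'(H)$, let $I$ be an independent set of $H$, and let $f:I\to[k+1]$. Then $H$ has a $(k+1)$-edge-coloring in which $f(x)$ is missing at $x$ for every $x\in I$.
\end{proposition}

\begin{proof}
Write $s=k+1$ for the spare color, and let $I_c=\{x\in I: f(x)\leqslant c\}$. For $c=0,\ldots,k$, we construct a $(k+1)$-edge-coloring $\gamma_c$ of $H$ such that:
\begin{enumerate}
\item[(i)] $f(x)$ is missing at $x$ for every $x\in I_c$;
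\item[(ii)] every edge colored $s$ has an endpoint in $I_c$.
\end{enumerate}
Since $I$ is independent, (ii) implies that $s$ is missing at every vertex of $I\setminus I_c$. So $\gamma_k$ will be the required coloring. For $\gamma_0$, we take any $k$-edge-coloring.

Assume that $\gamma_{c-1}$ is given, and let $x\in I$ satisfy $f(x)=c$. The color $s$ is missing at $x$. Let $v_0\cdots v_r$ be the $(c,s)$-chain from $v_0=x$. Its edges $v_{2i}v_{2i+1}$ have color $c$, and its edges $v_{2i+1}v_{2i+2}$ have color $s$. If $v_{2i}\in I$, then $v_{2i+1}\notin I$ by independence, and then $v_{2i+2}\in I_{c-1}$ by~(ii), as long as these vertices exist. By induction, the vertices of odd index lie outside $I$, and those of positive even index lie in $I_{c-1}$.

In particular, $x$ is the only vertex of $I\setminus I_{c-1}$ on its chain. The chains from the various vertices $x$ with $f(x)=c$ are thus pairwise disjoint. Let $\gamma_c$ be obtained by exchanging $c$ and $s$ on all of them. Now $c$ is missing at each such $x$, and the classes of the colors smaller than $c$ are unchanged, so~(i) holds. Each edge that has just received the color $s$ has the form $v_{2i}v_{2i+1}$ with $v_{2i}\in I_c$, so~(ii) holds.
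\end{proof}

The spare color in Theorem~\ref{thm:induced} is needed. Take a star with $\Delta\geqslant 2$ edges, attach a pendant edge to each leaf, and precolor these pendant edges with color $1$. This tree has chromatic index $\Delta$ and the precolored edges form a distance-$2$ matching, but every extension uses at least $\Delta+1$ colors.

\section{Conclusion}

In~\cite{BPS}, the color shifting graph serves to recolor configurations of bounded size. Here fans are combined with chains of unbounded length. A chain that is stopped by a precolored edge creates a guard, and shifting only free colors ensures that this progress is not lost.

The proof of Theorem~\ref{thm:main} yields a polynomial-time algorithm. Color $H-I$ by Vizing's theorem, and insert the remaining edges one at a time. For each of them, follow the proof of Lemma~\ref{lem:C4}, with $t$ equal to the current number of guards. Within $|I|$ steps, one of the reductions either completes the coloring or gives a near-coloring with more guards whose uncolored edge has a marked endpoint. In the latter case we start again, which happens at most $|V(H)|$ times for each inserted edge.

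For Conjecture~\ref{conj:AM}, the one missing step is to reduce $C_3$ without hypothesis~(b), or to avoid it. Both endpoints of a precolored edge may then rely on the same shared guard, and the walk of Lemma~\ref{lem:C4} may retrace its steps. For Conjecture~\ref{conj:E} in simple graphs, Theorem~\ref{thm:induced} leaves the case $\chi'(G\setminus M)=\Delta+1$. There, a vertex may be adjacent to precolored edges of several colors, so a different notion of guard seems to be needed.

\end{document}
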